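\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dE}{\mathrm{d}_E}
\newcommand{\dS}{\mathrm{d}_S}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The growth exponent of edit distance\\ in substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cW_n$ be the set of words of length $n$ of a primitive aperiodic substitution. Best and Peres bounded the edit-distance diameter of $\cW_n$ by $O(n/\sqrt{\log n})$ and asked whether it has a growth exponent. We prove that it always does, and we compute the exponent. If the Perron eigenvalue $\lambda$ is a Pisot number, the exponent is $\log\lambda/(2\log\lambda-\log\rho)$, where $\rho$ is the spectral radius of a finite overlap matrix. Otherwise it is $1$. Whenever the exponent is less than $1$, we find the diameter up to a constant factor, and we show that for every pair of words a single translation gives an alignment that is optimal up to a constant factor. For the Tribonacci substitution, the diameter has order $n^{0.688\ldots}$.
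\end{abstract}

\section{Introduction}

Let $\sigma$ be a \textbf{primitive} substitution on a finite alphabet $\cA$: for some $k$, every letter occurs in every word $\sigma^k(a)$. A word is \textbf{legal} if it is a subword of some $\sigma^k(a)$. We write $\cW_n$ for the set of legal words with $n$ letters, and $\Omega(\sigma)\subset\cA^\Z$ for the set of sequences with only legal subwords. The \textbf{edit distance} $\dE(u,u')$ is half the least number of insertions and deletions that turn $u$ into $u'$. Put
\[
D(n)\ :=\ \mathrm{diam}_E(\cW_n)\ =\ \max_{u,u'\in\cW_n}\dE(u,u').
\]

Best and Peres \cite{bp25} proved that $D(n)=O(n/\sqrt{\log n})$, and that $D(n)=O(ne^{-c\sqrt{\log n}})$ if $\sigma$ is \textbf{uniform}, meaning that all the words $\sigma(a)$ have the same length. For the Thue--Morse substitution they proved a lower bound of order $\sqrt n$. They closed by asking whether the limit
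\begin{equation}\label{eq:gamma}
\gamma\ :=\ \lim_{n\to\infty}\frac{\log D(n)}{\log n}
\end{equation}
exists for every primitive substitution. We answer this question with a formula. If $\Omega(\sigma)$ contains a periodic sequence, then $D(n)$ is bounded. We therefore assume throughout that it does not, that is, $\sigma$ is \textbf{aperiodic}.

The formula comes from the self-similar tilings of $\sigma$. Let $\lambda>1$ be the Perron eigenvalue of the incidence matrix. The Perron eigenvector assigns to each letter a \textbf{width} $\ell(a)$, extended additively to words, such that $\ell(\sigma(w))=\lambda\ell(w)$. We normalize by $\min_a\ell(a)=1$. A \textbf{tile} is an interval $[t,t+\ell(a))$ labeled by $a$. A \textbf{tiling} is a partition of $\R$ into tiles whose labels spell an element of $\Omega(\sigma)$. The \textbf{inflation} $\Phi$ replaces the tile with label $a$ and left endpoint $t$ by the tiles that spell $\sigma(a)$ starting at $\lambda t$.

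An \textbf{overlap} is an ordered pair of distinct tiles that intersect, taken up to translation. Let $\cO$ be the set of overlaps $(T,T')$ with $T\in x$ and $T'\in y$, where $x$ and $y$ are tilings that share at least one tile. Recall that $\lambda$ is a \textbf{Pisot number} if its other Galois conjugates have modulus less than $1$; this includes the integers $\lambda\ge2$. In that case $\cO$ is finite (Lemma~\ref{lem:arith}). For $O=(T,T')\in\cO$, let $N(O,O')$ be the number of copies of $O'$ formed by a tile of $\Phi T$ and a tile of $\Phi T'$. By the Jordan normal form, the \textbf{overlap matrix} $N$ satisfies
\begin{equation}\label{eq:rho}
\|N^k\|\ \asymp\ (k+1)^\kappa\rho^k,
\end{equation}
where $\rho\in[1,\lambda]$ is its spectral radius and $\kappa\ge0$ is an integer.

\begin{introtheorem}\label{thm:main}
For every primitive aperiodic substitution, the limit \eqref{eq:gamma} exists.
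\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is a Pisot number and $\rho<\lambda$, then
\[
\gamma\ =\ \frac{\log\lambda}{2\log\lambda-\log\rho}
\qquad\text{and}\qquad
D(n)\ \asymp\ \bigl(n(\log n)^\kappa\bigr)^{\gamma}\quad(n\ge2).
\]
\item In all other cases, $\gamma=1$. If $\lambda$ is a Pisot number and $\rho=\lambda$, then $D(n)\ge ne^{-C\sqrt{\log n}}$ for some $C$.
\end{enumerate}
\end{introtheorem}

Here are some examples of case (a), all verified in Section~\ref{sec:examples}. In the last line $1\le r<q$, so the exponents are dense in $[1/2,1]$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
Substitution & Order of $D(n)$\\ \hline
$0\mapsto0012,\ 1\mapsto12,\ 2\mapsto012$ \ (Chacon) & $\sqrt n$\\
$a\mapsto caa,\ b\mapsto cba,\ c\mapsto ccb$ & $\sqrt{n\log n}$\\
$1\mapsto12,\ 2\mapsto13,\ 3\mapsto1$ \ (Tribonacci) & $n^{0.688\ldots}$\\
$0\mapsto01^{q-1},\ 1\mapsto0^{r+1}1^{q-r-1}$ & $n^{\log q/\log(q^2/r)}$
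\end{tabular}
\end{center}

In case (a) we can describe the whole metric, and not only its diameter. Lay out $u,u'\in\cW_n$ as rows of tiles and translate one row so that the two rows share as many tiles as possible. The \textbf{sliding distance} $\dS(u,u')$ is $n$ minus this number of shared tiles. Shared tiles spell a common subsequence, so $\dE\le\dS$. A general alignment may change the translation at every letter. Our second theorem says that this freedom gains only a constant factor.

\begin{introtheorem}\label{thm:slide}
If $\lambda$ is a Pisot number and $\rho<\lambda$, then there is a constant $C$ such that, for all $n$ and all $u,u'\in\cW_n$,
\[
\dE(u,u')\ \le\ \dS(u,u')\ \le\ C\,\dE(u,u').
\]
\end{introtheorem}

The exponent $\gamma$ also governs typical pairs. Let $\mathbb P$ be the unique shift-invariant probability measure on $\Omega(\sigma)$.

\begin{introproposition}\label{prop:typical}
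For every $\omega\in\Omega(\sigma)$ and $\mathbb P$-almost every $\omega'$,
\[
\dE(\omega_{[0,n)},\omega'_{[0,n)})\ =\ n^{\gamma+o(1)}.
\]
In case (a), moreover, $\mathbb P\{\omega':\dE(u,\omega'_{[0,n)})\le r\}\le C(r+1)/D(n)$ for all $u\in\cW_n$ and $r\ge0$.
\end{introproposition}

A uniform substitution has a \textbf{constant column} if, for some $m$ and $i$, the $i$th letter of $\sigma^m(a)$ does not depend on $a$. For such substitutions, Theorem~\ref{thm:main} can be read off from the Hamming distance $\mathrm d_H$, and our proof gives an exact recursion.

\begin{introproposition}\label{prop:uniform}
Suppose that $\sigma$ is uniform and has a constant column. Then case (a) holds, and $\max_{a,b}\mathrm d_H(\sigma^k(a),\sigma^k(b))\asymp(k+1)^\kappa\rho^k$. For all $a,b\in\cA$, the sequence $\dE(\sigma^k(a),\sigma^k(b))$ eventually satisfies a linear recurrence with integer coefficients.
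\end{introproposition}

\subsection{Related Results}

Edit distance entered ergodic theory through the loosely Bernoulli property \cite{feldman}, and \cite{bp25} made that property quantitative for substitutions. In \cite{bp26}, Best and Peres computed edit-distance exponents for rotations. They obtained the order $\sqrt n$ for interval codings of badly approximable circle rotations, which covers the Fibonacci substitution. They also obtained the exponent $d/(d+1)$ for box codings of almost every rotation of the $d$-torus. Our upper bound is a version of their ``approach and follow'' method, so the main work here lies in the lower bounds. Their Thue--Morse lower bound rests on the fact that a long exact match needs a large shift. Lemma~\ref{lem:shift} is a counterpart of that fact for approximate matches.

Overlaps were introduced by Solomyak \cite{solomyak}. The hypothesis of case (a) is the overlap criterion for the flow on tilings to have pure discrete spectrum \cite{solomyak,lms}, although we do not use this. Constant columns are Dekking's coincidences \cite{dekking}. The blocks in Section~\ref{sec:a} are a geometric form of Livshits's balanced pairs; see \cite{ss}. Growth rates of overlaps are known to control two Hamming-type invariants, the orbit separation dimension \cite{bgg} and amorphic complexity \cite{gk}. Those results do not bound edit distance from below.

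Berstel asked for a formula for the longest common subsequence of the two Thue--Morse words of length $2^k$; see Blikstad \cite{blikstad}. Proposition~\ref{prop:uniform} shows that the corresponding sequence has a rational generating function whenever there is a constant column.

\subsection{Notation}

The letters $c$ and $C$ denote positive constants that depend only on $\sigma$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. Let $\ell_*:=\max_a\ell(a)$ and $d:=2\dE$. We use three standard facts: $d$ is subadditive under concatenation, $d(puq,pu'q)=d(u,u')$ for all words $p,q$, and $d(\omega_{[0,n)},\omega'_{[0,n)})$ is nondecreasing in $n$.

Intervals are half-open, and $|\cdot|$ is Lebesgue measure. A \textbf{vertex} of a tiling is an endpoint of a tile. If $t$ lies in the tile of $x$ with label $a$ and left endpoint $t_0$, put $x(t):=(a,t-t_0)$. Thus $(x-s)(t)=x(t+s)$, and $x(t)=y(t)$ exactly when $t$ lies in a tile shared by $x$ and $y$. Let $x[I]$ be the word spelled by the tiles of $x$ with left endpoint in $I$, and let
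\[
H(x,y;I)\ :=\ |\{t\in I:x(t)\ne y(t)\}|.
\]
The map $\Phi$ is onto the set of tilings, and $H(\Phi x,\Phi y;\lambda I)\le\lambda H(x,y;I)$.

Primitive substitutions are linearly recurrent \cite{dhs}. For tilings, this means that there is $K\ge1$ with the following property.
\begin{itemize}
\item[(LR)] If $x,y$ are tilings and $I,J$ are intervals with $|I|\ge K\max\{|J|,1\}$, then there is $\tau$ such that $J+\tau\subset I$ and $x(t+\tau)=y(t)$ for all $t\in J$.
\end{itemize}
Put $L:=2K$. For $p\ge1$, let $i(p)$ be the least integer $i$ with $\lambda^i\ge2p$.

A \textbf{return length} is a number $v>0$ such that $x$ and $x-v$ share a tile for some tiling $x$, and hence for all. Applying (LR) to an interval that contains both $J$ and a shared tile gives the following.
\begin{itemize}
\item[(R)] If $x$ and $y$ share a tile and $J$ is bounded, then $y$ agrees with $x-v$ on $J$ for some return length $v$.
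\end{itemize}

\subsection{Organization}

Section~\ref{sec:tools} shows that one approximate period forces all return lengths of the same scale to be approximate periods. Sections~\ref{sec:a} and~\ref{sec:b} use this to prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:slide} combines the two arguments to prove Theorem~\ref{thm:slide}. Section~\ref{sec:examples} contains the proofs of the propositions, the examples, and an open problem.

\section{Approximate periods and alignments}\label{sec:tools}

If an overlap $O\in\cO$ occurs between $x$ and $y$ and its two tiles intersect in $J$, we write $|O|:=|J|$. The definition of $N$ gives
\begin{equation}\label{eq:rows}
H(\Phi^kx,\Phi^ky;\lambda^kJ)\ =\ \sum_{O'}N^k(O,O')\,|O'|.
\end{equation}
The first lemma is standard. Part (a) is the norm argument of Garsia \cite{garsia}, and for part (b) compare \cite{solomyak}.

\begin{lemma}\label{lem:arith}
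\begin{enumerate}[label=(\alph*)]
\item Suppose that $x$ shares a tile with $y-s$ and a tile with $y-s'$, where $s\ne s'$. If both tiles lie in an interval of length $r\ge2$, then $|s-s'|\ge r^{-C}$.
\item If $\lambda$ is a Pisot number, then $\cO$ is finite and $1\le\rho\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The widths lie in $\mathbb Q(\lambda)$. Fix an integer $m\ge1$ such that all the numbers $m\ell(a)$ are algebraic integers.

(a) We may assume $|s-s'|\le1$. Then $s-s'=\pm\ell(w)\pm\ell(w')$, where $w$ and $w'$ are the words that lead from one tile to the other in $x$ and in $y$. These words have $O(r)$ letters, so all conjugates of $m(s-s')$ are $O(r)$. Their product is a nonzero integer.

(b) Every legal word $w$ is a concatenation of words $\sigma^i(a)$ in which each exponent $i$ is used a bounded number of times. Under an embedding of $\mathbb Q(\lambda)$ that sends $\lambda$ to $\lambda'\ne\lambda$, the image of $\ell(w)$ is therefore $O(\sum_i|\lambda'|^i)=O(1)$. The offset between the two tiles of an overlap in $\cO$ has the form $\pm\ell(w)\pm\ell(w')$, as we see by measuring from a shared tile, and its modulus is at most $\ell_*$. There are only finitely many algebraic integers in $\mathbb Q(\lambda)$ with all conjugates bounded by a given constant, so $\cO$ is finite.

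By \eqref{eq:rows}, $\rho\le\lambda$. If $\rho<1$, then the integer matrix $N$ is nilpotent, so $\Phi^kx=\Phi^kx-\lambda^kv$ for any return length $v$ and large $k$. This contradicts aperiodicity.
\end{proof}

The next lemma is an approximate version of the theorem of Fine and Wilf \cite{finewilf}. We need it for both distances, so let $f_y(J,s)$ denote either $H(y,y-s;J)$ or $d(y[J],y[J+s])$.

\begin{lemma}\label{lem:period}
For each return length $v$ there is a constant $C_v$ with the following property. Let $p\ge1$ and $|I|=Lp$, and suppose that $f_x(J,p)\le\Delta$ for all intervals $J\subset I$. Then
\[
f_y(J,\lambda^{i(p)}v)\ \le\ C_v\Delta
\]
for every tiling $y$ and every interval $J$ with $|J|\le p$.
\end{lemma}

\begin{proof}
By (LR), the restriction of any tiling to an interval of length $2p$ has a copy in $x$ inside $I$. Hence $f_y(J,p)\le\Delta$ for all $y$ and all $J$ with $|J|\le p$.

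Put $i=i(p)$ and write $y=\Phi^iz$. By (LR), every interval of length $K(v+\ell_*)$ contains a tile shared by $z$ and $z-v$. Thus $y$ and $y-\lambda^iv$ agree on an interval $U$ of length at least $\lambda^i\ge2p$ that lies to the right of $J$, within distance $K(v+\ell_*)\lambda^i$. Since $\lambda^i<2\lambda p$, we have $J+rp\subset U$ for an integer $r\ge0$ that is bounded in terms of $v$. Now read $y$ on the intervals
\[
J,\ J+p,\ \ldots,\ J+rp,\ \ J+rp+\lambda^iv,\ \ldots,\ J+p+\lambda^iv,\ J+\lambda^iv.
\]
The middle step has distance zero, and each of the other $2r$ steps has distance at most $\Delta$. The triangle inequality finishes the proof.
\end{proof}

For a return length $v$ and $k\ge0$, define
\[
\delta_k(v)\ :=\ \lambda^{-k}\sup_yH\bigl(y,y-\lambda^kv;[0,\lambda^k)\bigr).
\]
These numbers lie in $(0,1]$ by aperiodicity, and they are nonincreasing in $k$ because $\Phi$ is onto. Covering $I$ by intervals of length $\lambda^k$ gives
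\begin{equation}\label{eq:deltaupper}
H(y,y-\lambda^kv;I)\ \le\ 2\delta_k(v)|I|\qquad\text{if }|I|\ge\lambda^k.
\end{equation}
No smaller translation does substantially better.

\begin{lemma}\label{lem:hamming}
For each return length $v$ there is $c_v>0$ such that, whenever $0<|p|\le\lambda^k/2$ and $|I|\ge L|p|$, every tiling $x$ satisfies
\[
H(x,x-p;I)\ \ge\ c_v\,\delta_k(v)\,|I|.
\]
\end{lemma}

\begin{proof}
After translating $I$, we may assume $p>0$. If $p<1$, then $x$ and $x-p$ share no tile. If $p\ge1$, let $i=i(p)\le k$, and let $I'$ be any interval of length $Lp$. Cover $[0,\lambda^i)$ by $\lceil2\lambda\rceil$ intervals of length $p$. Lemma~\ref{lem:period} gives
\[
p\,\delta_k(v)\ \le\ \lambda^i\delta_i(v)\ \le\ \lceil2\lambda\rceil C_v\,H(x,x-p;I').
\]
Sum this over $\lfloor|I|/(Lp)\rfloor$ disjoint intervals $I'\subset I$.
\end{proof}

From now on we fix one return length $v$ and write $\delta_k:=\delta_k(v)$.

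\begin{lemma}\label{lem:delta}
If $\lambda$ is a Pisot number, then $\lambda^k\delta_k\asymp\|N^k\|$. Otherwise $\sum_k\delta_k=\infty$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a Pisot number. A unit interval meets at most three overlaps of $z$ and $z-v$, so \eqref{eq:rows} gives $\lambda^k\delta_k\le C\|N^k\|$. Conversely, by (R) and \eqref{eq:rows} there is a finite set of return lengths $v'$ such that $\|N^k\|\le C\lambda^k\max_{v'}\delta_k(v')$ for all $k$. Fix $j$ with $\lambda^j\ge2v$. Lemma~\ref{lem:hamming} with $p=\lambda^kv$, together with \eqref{eq:deltaupper}, gives $c_{v'}\delta_{k+j}(v')\le2\delta_k$. Hence $\|N^{k+j}\|\le C\lambda^k\delta_k$, and $\|N^{k+j}\|\asymp\|N^k\|$ by \eqref{eq:rho}.

Now suppose that $\sum_k\delta_k<\infty$. Equip the tilings with their translation-invariant probability measure, and let $g(x)$ be the position of $0$ inside its tile. The spectral measure $\nu$ of $g$ satisfies
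\[
\int|e^{2\pi i\xi s}-1|^2\,d\nu(\xi)\ =\ \|g(\cdot-s)-g\|_2^2.
\]
The right side is positive at $s=1/2$, so $\nu$ is not concentrated at $0$. It is at most $\ell_*^2\delta_k$ at $s=\lambda^kv$. Hence some $\xi\ne0$ satisfies $\sum_k\mathrm{dist}(\xi v\lambda^k,\Z)^2<\infty$. By Pisot's theorem \cite[Chapter~I]{salem}, this forces $\lambda$ to be a Pisot number.
\end{proof}

An \textbf{alignment} $\pi$ of $x$ with $y$ is a finite path of points $(t,t')$, where $t$ is a vertex of $x$ and $t'$ is a vertex of $y$. A step either advances one coordinate across one tile, at cost $1$, or advances both coordinates across tiles with the same label, at cost $0$. The least cost of a path between two points is the $d$-distance between the two words that it crosses.

We say that $\pi$ \textbf{runs over} the interval traversed by its first coordinate. Its \textbf{part over} $[t_0,t_1)$, where $t_0$ and $t_1$ are vertices of $x$, begins when the first coordinate reaches $t_0$ and ends when it reaches $t_1$. Parts over disjoint intervals have no steps in common. The numbers $t'-t$ are the \textbf{shifts} of $\pi$. Steps of cost $0$ preserve the shift, so
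\begin{equation}\label{eq:drift}
\text{any two shifts of $\pi$ differ by at most }\ell_*\cost(\pi).
\end{equation}
If $\pi$ runs over $I$ and $s$ is one of its shifts, then
\begin{equation}\label{eq:restrict}
d(x[J],y[J+s])\ \le\ C(\cost(\pi)+1)\qquad\text{for all intervals }J\subset I.
\end{equation}
Indeed, a part of $\pi$ aligns $x[J]$ with a word $y[J']$, and by \eqref{eq:drift} the endpoints of $J'$ are within $\ell_*(\cost(\pi)+1)$ of those of $J+s$.

Our lower bounds on $D(n)$ come from comparing a word with its own shifts. Let $M(n)$ be the largest integer such that
\begin{equation}\label{eq:M}
\dE(\omega_{[0,n)},\omega_{[m,m+n)})\ =\ m\qquad\text{for all }\omega\in\Omega(\sigma)\text{ and }0\le m\le M(n).
\end{equation}
Then $D(n)\ge\max\{M(n),1\}$.

\begin{lemma}\label{lem:M}
Let $m=M(n)+1$. Some tiling has an alignment with itself that runs over an interval of length at least $n$, costs less than $2m$, and has all its shifts in $(0,3\ell_*m]$.
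\end{lemma}

\begin{proof}
The left side of \eqref{eq:M} never exceeds $m$, so it is less than $m$ for some $\omega$. Take an optimal alignment of these two words inside a tiling that spells $\omega$. The number of tiles between the two coordinates equals $m$ at both ends, and it changes only at steps of cost $1$, by one each time. So it never reaches zero. The first shift is at most $\ell_*m$, and \eqref{eq:drift} bounds the others.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:a}

In this section $\lambda$ is a Pisot number and $\rho<\lambda$. By Lemma~\ref{lem:delta},
\begin{equation}\label{eq:decay}
\delta_k\ \asymp\ (k+1)^\kappa(\rho/\lambda)^k.
\end{equation}
We will show that $D(n)\asymp\Psi(n)$, where
\[
\Psi(n)\ :=\ \min_{k\ge0}\,(\lambda^k+n\delta_k).
\]

Suppose that $x$ spells $u\in\cW_n$ starting at $0$, and $y$ spells $u'\in\cW_n$ starting at $s$. Then
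\begin{equation}\label{eq:slide}
\dS(u,u')\ \le\ |s|+1+H\bigl(x,y;[0,\ell(u))\bigr).
\end{equation}
To see this, consider the row that ends first. All but $|s|+1$ of its tiles lie in the range of both rows. Each of those is either shared or contributes at least $1$ to $H$.

\begin{lemma}\label{lem:upper}
For all $u,u'\in\cW_n$, we have $\dS(u,u')\le C\Psi(n)$.
\end{lemma}

\begin{proof}
By (LR), some tiling $z$ spells $u$ starting at $0$ and $u'$ starting at some $\tau\in[0,Cn]$. Given $k$, expand $\tau$ greedily as
\[
\tau\ =\ s+\sum_{i\ge k}a_i\lambda^iv,\qquad 0\le s<\lambda^kv,\quad a_i\in\Z\cap[0,\lambda].
\]
Only indices with $\lambda^i\le Cn$ occur. By the triangle inequality, \eqref{eq:deltaupper} and \eqref{eq:decay},
\[
H\bigl(z,z-(\tau-s);[0,\ell(u))\bigr)\ \le\ Cn\sum_{i\ge k}\delta_i\ \le\ Cn\delta_k.
\]
The tiling $z-(\tau-s)$ spells $u'$ starting at $s$, so \eqref{eq:slide} applies.
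\end{proof}

The lower bound plays two estimates against each other. A cheap alignment with small nonzero shifts forces certain pairs of words to be close at a small scale. If these pairs are far apart at all small scales, then an optimal alignment at a large scale must keep returning to shift zero. It then splits into smaller problems with no loss, and the pairs are far apart at the large scale too.

We first define the pairs. By \eqref{eq:rows} and $\rho<\lambda$, there is $j_0$ such that every overlap in $\cO$ produces a shared tile after $j_0$ inflations. Call a pair of tilings \textbf{tame} if it equals $(\Phi^{j_0}x,\Phi^{j_0}y)$ for some $x,y$ that share a tile. The inflation of a tame pair is tame. A \textbf{gap} of a pair is a maximal interval on which the two tilings disagree. The gaps of tame pairs have bounded length; fix any bound $R$.

A \textbf{block} is a pair of words $B=(x[G],y[G])$, where $(x,y)$ is tame, $|G|\le R$, and the endpoints of the interval $G$ are vertices of both tilings. There are finitely many blocks, and every gap of a tame pair gives one. Writing $B=(u,u')$, put
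\[
e_k(B):=d(\sigma^k(u),\sigma^k(u')),\qquad g_k(B):=H(\Phi^kx,\Phi^ky;\lambda^kG),
\]
and let $e_k:=\max_Be_k(B)$. Keeping the shared tiles shows that $e_k(B)\le2g_k(B)$. Each block contains boundedly many overlaps, and the $j_0$th inflation of each overlap meets boundedly many gaps. So \eqref{eq:rows} and Lemma~\ref{lem:delta} give
\begin{equation}\label{eq:g}
\max_Bg_k(B)\ \asymp\ \lambda^k\delta_k.
\end{equation}
The maximal subintervals of $\lambda G$ on which $\Phi x$ and $\Phi y$ disagree give blocks $B_1,\ldots,B_r$, the \textbf{children} of $B$. They depend only on $B$, and $g_k(B)=\sum_hg_{k-1}(B_h)$.

\begin{lemma}\label{lem:shift}
There is $C_0\ge2$ with the following property. Let $S\ge1$, and let $U$ be an interval made of tiles shared by $x$ and $y$, with $|U|\ge C_0S$. Let $\pi$ be an alignment of $x$ with $y$ that runs over an interval containing $U$ and has all its shifts in $[-S,S]$. Then either $\pi$ visits a point $(t,t)$ with $t\in U$, or its part over $U$ costs at least
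\begin{equation}\label{eq:shift}
c\,|U|\min_{0\le i\le i(S)}\lambda^{-i}e_i.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\pi$ visits no such point. Discard a length $O(S)$ at each end of $U$, so that over the remaining interval both coordinates stay in $U$. There $\pi$ is an alignment of $x$ with itself, and its shifts satisfy $1\le|s|\le S$.

Start at a point $(t,t+s)$ of this alignment, put $p=|s|$, and follow the path until its first coordinate reaches or passes $t+Lp$. Let $\Delta$ be the cost of this piece. If $\Delta=0$, then $x$ and $x-s$ agree on $[t,t+Lp)$, and (LR) shows that every tiling has period $p$. So $\Delta\ge1$. By \eqref{eq:restrict}, we have $d(x[J],x[J+p])\le C\Delta$ for all $J$ in an interval of length $Lp$, namely $[t,t+Lp)$ if $s>0$ and its translate by $s$ if $s<0$.

Put $i=i(p)$. By (R), each block has the form $B=(z[G],z[G+v_B])$ for some tiling $z$ and return length $v_B$. Cut $\lambda^iG$ into boundedly many intervals of length at most $p$, and apply Lemma~\ref{lem:period} to $\Phi^iz$ on each of them. This gives $e_i(B)\le C\Delta$. Since there are finitely many blocks, $e_i\le C\Delta$.

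The piece runs over a length of at most $Lp+\ell_*\le C\lambda^i$. Its cost per unit length is therefore at least $c\lambda^{-i}e_i$. Start the next piece where this one ends, and continue. If $C_0$ is large, the pieces cover at least half of $U$.
\end{proof}

\begin{lemma}\label{lem:blocks}
We have $e_k(B)\ge c\,g_k(B)$ for all $k$ and all blocks $B$. Moreover, for all large $k$ and all blocks $B$, with children $B_1,\ldots,B_r$,
\begin{equation}\label{eq:exact}
e_k(B)\ =\ \sum_{h=1}^re_{k-1}(B_h).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon_k$ be the largest number in $[0,1]$ such that $e_i(B)\ge\varepsilon_kg_i(B)$ for all $i\le k$ and all $B$. It is positive, since $g_i(B)>0$ implies that the two words differ. We show that the nonincreasing sequence $\varepsilon_k$ is eventually constant.

Let $B=(x[G],y[G])$, and let $\pi$ be an alignment of $\Phi^kx$ with $\Phi^ky$ that realizes $e_k(B)$. It runs over $\lambda^kG$ and has shift zero at both ends. By \eqref{eq:g}, its cost is at most $C\lambda^k\delta_k$. By \eqref{eq:drift}, its shifts are bounded by a number $S_k\ge1$ with $S_k\asymp\lambda^k\delta_k$. By \eqref{eq:decay}, for large $k$ we have $i(S_k)\le(1-c)k$ and $\lambda^{k-1}\ge C_0S_k$, and
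\[
A_k\ :=\ \delta_{i(S_k)}/\delta_k\ \longrightarrow\ \infty.
\]

Between each two consecutive children of $B$, choose a tile $T$ shared by $\Phi x$ and $\Phi y$, and apply Lemma~\ref{lem:shift} to $U=\lambda^{k-1}T$. There are two cases.

\emph{Case 1: $\pi$ visits a point $(t,t)$ in each of these intervals $U$.} Cut $\pi$ at these points. The $h$th piece aligns the two words of $\sigma^{k-1}(B_h)$, with a common prefix and a common suffix attached. Hence it costs at least $e_{k-1}(B_h)$. Together with subadditivity, this gives \eqref{eq:exact}. In particular, $e_k(B)\ge\varepsilon_{k-1}g_k(B)$.

\emph{Case 2: the bound \eqref{eq:shift} holds for one of these intervals.} By \eqref{eq:g}, we have $\lambda^{-i}e_i\ge c\varepsilon_{k-1}\delta_i$ for $i<k$. Therefore
\begin{equation}\label{eq:case2}
e_k(B)\ \ge\ c\,\varepsilon_{k-1}A_k\,\lambda^k\delta_k.
\end{equation}
The constant here does not depend on $\varepsilon_{k-1}$. By \eqref{eq:g}, once $A_k$ is large enough we again get $e_k(B)\ge\varepsilon_{k-1}g_k(B)$.

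Thus $\varepsilon_k=\varepsilon_{k-1}$ for all large $k$, which proves the first assertion. Now \eqref{eq:case2} contradicts $e_k(B)\le C\lambda^k\delta_k$ for large $k$. So eventually only Case~1 occurs.
\end{proof}

By Lemma~\ref{lem:blocks} and \eqref{eq:g}, the bound \eqref{eq:shift} may be replaced by
\begin{equation}\label{eq:shift2}
c\,|U|\,\delta_{i(S)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $m=M(n)+1$ and $S=3\ell_*m$. If $n<C_0S$, then $\Psi(n)\le n+1\le Cm$. Otherwise, apply \eqref{eq:shift2} to the alignment from Lemma~\ref{lem:M}. This gives $2m\ge cn\delta_{i(S)}$. Since also $\lambda^{i(S)}\le Cm$, we again have $\Psi(n)\le Cm$. Together with Lemma~\ref{lem:upper}, this proves
\begin{equation}\label{eq:MD}
M(n)+1\ \asymp\ D(n)\ \asymp\ \Psi(n).
\end{equation}
By \eqref{eq:decay}, the minimum defining $\Psi(n)$ is attained, up to a constant factor, when its two terms are comparable. This happens when $(\lambda^2/\rho)^k\asymp n(k+1)^\kappa$. Then $k+1\asymp\log n$, and
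\[
\Psi(n)\ \asymp\ \lambda^k\ \asymp\ \bigl(n(\log n)^\kappa\bigr)^{\log\lambda/\log(\lambda^2/\rho)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:b}

The two lemmas of this section hold for every primitive aperiodic substitution. The idea is that a tile has only boundedly many positions in which it nearly matches a given tiling. An alignment that avoids these positions at one scale must also avoid them, on part of its length, at a smaller scale.

A \textbf{configuration} $\xi=(T,y)$ consists of a tile $T$ and those tiles of a tiling $y$ that meet $T$, taken up to translation. Let $\varphi_i(\xi)$ be the proportion of $\lambda^iT$ on which $\Phi^iT$ and $\Phi^iy$ disagree. It is nonincreasing in $i$, and
\begin{equation}\label{eq:average}
\varphi_{i+j}(T,y)\ =\ \sum_{T'\in\Phi^jT}\frac{|T'|}{\lambda^j|T|}\,\varphi_i(T',\Phi^jy).
\end{equation}

\begin{lemma}\label{lem:few}
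There are $c_1\in(0,1]$ and an integer $Q$ such that, for every $i\ge0$,
\begin{equation}\label{eq:isolated}
\varphi_i(T,y)+\varphi_i(T,y-s)\ \ge\ 2c_1\delta_i\qquad\text{if }0<|s|\le1/L,
\end{equation}
and at most $Q$ configurations satisfy $\varphi_i<c_1\delta_i$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:isolated} is at least the proportion of $\lambda^iT$ on which $\Phi^iy$ and $\Phi^iy-\lambda^is$ disagree. So \eqref{eq:isolated} follows from Lemma~\ref{lem:hamming}. Now fix $y$. By (LR), every configuration has the form $(T,y-s)$, where $T$ starts at $0$ and $0\le s\le K\ell_*$. For each label of $T$, the values of $s$ with $\varphi_i<c_1\delta_i$ are more than $1/L$ apart.
\end{proof}

Let $\cG$ be a set of configurations, and let $\pi$ be an alignment of $\Phi^kT$ with $\Phi^ky$ that runs over $\lambda^kT$. We say that $\pi$ \textbf{avoids $\cG$ at level $k$} if
\[
(T,y-\lambda^{-k}s)\notin\cG\qquad\text{for every shift $s$ of $\pi$}.
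\]
Let $F_k(\cG)$ be the infimum of $\cost(\pi)/(\lambda^k|T|)$ over all such $T$, $y$ and $\pi$. For $j\le k$ and a tile $T'\in\Phi^jT$, write $\pi_{T'}$ for the part of $\pi$ over $\lambda^{k-j}T'$. It is an alignment of $\Phi^{k-j}T'$ with $\Phi^{k-j}(\Phi^jy)$, so we may ask whether it avoids $\cG$ at level $k-j$.

\begin{lemma}\label{lem:avoid}
For each $j\ge1$ there is a set $\cG$ of configurations, all of which satisfy $\varphi_{(Q+2)j}<c_1\delta_{(Q+2)j}$, such that
\[
F_k(\cG)\ \ge\ C^{-j}\bigl(c\,\delta_{(Q+2)j}\bigr)^{k/j}\qquad\text{for all }k\ge0.
\]
The constants $c\le1$ and $C\ge1$ do not depend on $j$.
\end{lemma}

\begin{proof}
For $1\le r\le Q+2$, put $\theta_r:=2^{r-Q-2}c_1\delta_{(Q+2)j}$. The sets $\{\xi:\varphi_{rj}(\xi)<\theta_r\}$ increase with $r$, and the last has at most $Q$ elements. So two consecutive ones coincide, say those with indices $r$ and $r+1$. With $b=rj$ and $\theta=\theta_r$, define
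\begin{equation}\label{eq:G}
\cG\ :=\ \{\varphi_b<\theta\}\ =\ \{\varphi_{b+j}<2\theta\}.
\end{equation}

If $k\le j$, an alignment of cost zero gives a configuration with $\varphi_b\le\varphi_k=0$, so it does not avoid $\cG$. Hence $F_k(\cG)\ge1/(\ell_*\lambda^j)$ for $k\le j$. It remains to prove, for a large constant $C_1$, that
\begin{equation}\label{eq:recursion}
F_k(\cG)\ \ge\ \min\{C_1^{-j},\ \theta F_{k-j}(\cG)\}\qquad\text{for }k>j.
\end{equation}

Let $\pi$ avoid $\cG$ at level $k$, with $\cost(\pi)<C_1^{-j}\lambda^k|T|$. Call a shift $s$ of $\pi$ \emph{special} if $(T',\Phi^jy-\lambda^{j-k}s)\in\cG$ for some $T'\in\Phi^jT$. Since $\theta\le1$, in that case $\Phi^{j+b}T$ shares a tile with $\Phi^{j+b}y-\lambda^{j+b-k}s$. By Lemma~\ref{lem:arith}(a) and $b\le(Q+1)j$, distinct special shifts differ by at least $C^{-j}\lambda^k$. If $C_1$ is large, \eqref{eq:drift} therefore allows at most one special shift.

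If there is none, then every $\pi_{T'}$ avoids $\cG$ at level $k-j$. Suppose there is one, $s$. Since $\pi$ avoids $\cG$, we have $\varphi_{b+j}(T,y-\lambda^{-k}s)\ge2\theta$. By \eqref{eq:average} and \eqref{eq:G}, the tiles $T'$ with $(T',\Phi^jy-\lambda^{j-k}s)\notin\cG$ fill a proportion at least $\theta$ of $\lambda^jT$. For these tiles, $\pi_{T'}$ avoids $\cG$ at level $k-j$. In both cases, adding the costs of the parts gives $\cost(\pi)\ge\theta F_{k-j}(\cG)\lambda^k|T|$. This proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $n$ be large, and let $k$ be the largest integer with $2\ell_*\lambda^k\le n$. Take the alignment from Lemma~\ref{lem:M}, with $m=M(n)+1$, and write its tiling as $\Phi^ky$. It runs over an interval that contains $\lambda^kT$ for some tile $T$ of $y$. Note that $\varphi_i(T,y)=0$ for all $i$.

Fix $j$, and let $\cG$ be given by Lemma~\ref{lem:avoid}. If $3\ell_*m\le\lambda^k/L$, then \eqref{eq:isolated} shows that the part over $\lambda^kT$ avoids $\cG$ at level $k$, so $2m\ge\lambda^kF_k(\cG)$. Otherwise $m\ge cn$. In both cases,
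\begin{equation}\label{eq:Mlower}
M(n)+1\ \ge\ c\,n\,C^{-j}\bigl(c\,\delta_{(Q+2)j}\bigr)^{k/j}.
\end{equation}

If $\lambda$ is a Pisot number and $\rho=\lambda$, then $\inf_i\delta_i>0$ by Lemma~\ref{lem:delta}. Taking $j=\lceil\sqrt k\,\rceil$ gives $M(n)+1\ge ne^{-C\sqrt{\log n}}$.

If $\lambda$ is not a Pisot number, then $\limsup_i\delta_i^{1/i}=1$ by Lemma~\ref{lem:delta}. Since $\delta_i$ is nonincreasing, for each $\varepsilon>0$ there is $j$ with $(c\,\delta_{(Q+2)j})^{1/j}\ge\lambda^{-\varepsilon}$. With this fixed $j$, \eqref{eq:Mlower} gives $M(n)+1\ge c_\varepsilon n^{1-\varepsilon}$ for all large $n$. Since $M(n)\le D(n)\le n$, we conclude that $\gamma=1$.
\end{proof}

\begin{remark}
For uniform substitutions with $\rho=\lambda$, the lower bound in Theorem~\ref{thm:main}(b) matches the upper bound of \cite{bp25}, apart from the constant in the exponent. This covers the Thue--Morse substitution, for which the overlap of the letters $0$ and $1$ never produces a shared tile.
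\end{remark}

\section{Proof of Theorem~\ref{thm:slide}}\label{sec:slide}

Assume again that $\lambda$ is a Pisot number and $\rho<\lambda$. The first lemma shows that an alignment that meets the translation given by a large shared tile cannot do much better than that translation. The second shows that alignments that meet no such translation are expensive.

\begin{lemma}\label{lem:anchored}
Suppose that $x$ and $y$ share a tile. Let $\pi$ be an alignment of $\Phi^kx$ with $\Phi^ky$ that runs over $I$ and has $0$ among its shifts. Then
\[
\min\bigl\{\lambda^k,\ H(\Phi^kx,\Phi^ky;I)\bigr\}\ \le\ C_2(\cost(\pi)+1),
\]
where $C_2\ge1$ depends only on $\sigma$.
\end{lemma}

\begin{proof}
The shifts of $\pi$ are bounded by $S:=\ell_*(\cost(\pi)+1)$. Let $j$ be least with $\lambda^j\ge C_0S$, so that $i(S)\le j$. If $j>k-j_0$, then $\lambda^k\le CS$ and we are done. Otherwise $(\Phi^{k-j}x,\Phi^{k-j}y)$ is tame.

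Consider a gap $G$ of this pair, with block $B$, and let $T^-$ and $T^+$ be the shared tiles next to it. Suppose that $V:=\lambda^j(T^-\cup G\cup T^+)$ lies in $I$. If $\pi$ visits points $(t,t)$ in both $\lambda^jT^-$ and $\lambda^jT^+$, then its part over $V$ costs at least $e_j(B)$. If not, it costs at least $c\lambda^j\delta_j$, by \eqref{eq:shift2}. By Lemma~\ref{lem:blocks} and \eqref{eq:g}, the cost is at least $c\,g_j(B)$ in both cases.

Each step of $\pi$ belongs to at most two of these parts. So these gaps contribute at most $C\cost(\pi)$ to $H(\Phi^kx,\Phi^ky;I)$. The other gaps contribute only within distance $C\lambda^j\le CS$ of the ends of $I$.
\end{proof}

Let $\cG_0$ be the set of configurations $\xi$ with $\varphi_k(\xi)/\delta_k\to0$. By Lemma~\ref{lem:few}, it has at most $Q$ elements. Fix $b$ such that $\varphi_b<1$ on $\cG_0$.

\begin{lemma}\label{lem:rigid}
For all $k\ge0$, we have $F_k(\cG_0)\ge c\,\delta_k$.
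\end{lemma}

\begin{proof}
Only finitely many configurations $\xi$ satisfy $\varphi_{b+1}(\xi)<1$, because a shared tile determines the relative position. For each of them, \eqref{eq:rows} gives a fixed row vector $\mathbf e$ such that $\lambda^k\varphi_k(\xi)\asymp\|\mathbf eN^{k-b-1}\|$ for $k>b$. By the Jordan normal form, this is eventually zero or comparable to $k^{\kappa'}(\rho')^k$ for some $\kappa'$ and $\rho'$. So $\varphi_k(\xi)/\delta_k$ either tends to zero or is bounded below. Hence, for all $k$,
\begin{equation}\label{eq:maximal}
\varphi_k(\xi)\ \ge\ c\,\delta_k\qquad\text{if }\varphi_{b+1}(\xi)<1\text{ and }\xi\notin\cG_0.
\end{equation}

Let $\pi$ be an alignment of $\Phi^kT$ with $\Phi^ky$ that avoids $\cG_0$ at level $k$. Configurations with $\varphi_k=0$ belong to $\cG_0$, so $\cost(\pi)\ge1$. This settles the case $k\le b$.

Let $k>b$. If every part $\pi_{T'}$ with $T'\in\Phi T$ avoids $\cG_0$ at level $k-1$, then $\cost(\pi)\ge F_{k-1}(\cG_0)\lambda^k|T|$. Otherwise $\pi$ has a shift $s$ for which $\xi=(T,y-\lambda^{-k}s)$ satisfies $\varphi_{b+1}(\xi)<1$. Since $\xi\notin\cG_0$, the bound \eqref{eq:maximal} applies. Extend $T$ to a tiling $x$. The tilings $\Phi^{b+1}x$ and $\Phi^{b+1}(y-\lambda^{-k}s)$ share a tile. Subtracting $s$ from the second coordinates of $\pi$ and applying Lemma~\ref{lem:anchored}, we get
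\[
2C_2\cost(\pi)\ \ge\ \min\{\lambda^{k-b-1},\ \lambda^k\varphi_k(\xi)\}\ \ge\ c\lambda^k\delta_k.
\]
Thus $F_k(\cG_0)\ge\min\{F_{k-1}(\cG_0),c\,\delta_k\}$. The lemma follows by induction, since $\delta_k$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
We may assume that $\Delta:=d(u,u')\ge1$. Let $k$ be least with $\lambda^{k-b}>C_2(\Delta+1)$, so that $\lambda^k\le C\Delta$. If $n\le4\ell_*\lambda^k$, then $\dS(u,u')\le n\le C\Delta$. So assume $n>4\ell_*\lambda^k$.

Choose tilings $\Phi^kx$ and $\Phi^ky$ that spell $u$ and $u'$ starting at $0$, and let $\pi$ be an alignment of these words with cost $\Delta$. The intervals $\lambda^kT$, for $T\in x$, that lie in $[0,\ell(u))$ have total length at least $n/2$.

If the part of $\pi$ over each of them avoids $\cG_0$ at level $k$, then $\Delta\ge cn\delta_k$ by Lemma~\ref{lem:rigid}. Lemma~\ref{lem:upper} then gives $\dS(u,u')\le C(\lambda^k+n\delta_k)\le C\Delta$.

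Otherwise $\pi$ has a shift $s$ such that $\Phi^bx$ and $\Phi^b(y-\lambda^{-k}s)$ share a tile. By \eqref{eq:drift}, $|s|\le\ell_*\Delta$. Apply Lemma~\ref{lem:anchored} to this pair, with $k-b$ in place of $k$. By the choice of $k$,
\[
H\bigl(\Phi^kx,\Phi^ky-s;[0,\ell(u))\bigr)\ \le\ C_2(\Delta+1).
\]
Now \eqref{eq:slide} gives $\dS(u,u')\le C\Delta$.
\end{proof}

\section{Typical pairs and examples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Fix $u\in\cW_n$, and consider the words $\omega'_{[m,m+n)}$ with $0\le m\le M(n)$. By \eqref{eq:M} and the triangle inequality, at most $2r+1$ of them lie within edit distance $r$ of $u$. Since $\mathbb P$ is invariant,
\[
\mathbb P\{\omega':\dE(u,\omega'_{[0,n)})\le r\}\ \le\ \frac{2r+1}{M(n)+1}.
\]
With \eqref{eq:MD}, this proves the second assertion. In both cases of Theorem~\ref{thm:main} we showed that $M(n)=n^{\gamma+o(1)}$. Take $u=\omega_{[0,n)}$ and $r=n^{\gamma-\varepsilon}$, and apply the Borel--Cantelli lemma along $n=2^j$. Monotonicity in $n$ extends the resulting lower bound to all $n$, and $D(n)$ is an upper bound.
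\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
All widths equal $1$, and $\lambda$ is the common length of the words $\sigma(a)$. The elements of $\cO$ are pairs of distinct letters. Put $h_k:=\max_{a,b}\mathrm d_H(\sigma^k(a),\sigma^k(b))$, so that $\|N^k\|\le Ch_k$.

Let $\sigma^m$ have a constant column. Then $\sigma^m(a)$ and $\sigma^m(b)$ share a tile, so their mismatched pairs of letters lie in $\cO$. Hence $h_{k+m}\le C\|N^k\|$, and $h_k\asymp\|N^k\|$. Also $h_{km}\le(\lambda^m-1)^k$, so $\rho<\lambda$.

Take $R\ge\lambda^{m+j_0}$ in Section~\ref{sec:a}. Then $(\sigma^{m+j_0}(a),\sigma^{m+j_0}(b))$ is a block. By \eqref{eq:exact}, for large $k$ the vector $(e_k(B))_B$ is obtained from $(e_{k-1}(B))_B$ by a fixed integer matrix. The Cayley--Hamilton theorem gives the recurrence.
\end{proof}

We now verify the table in the introduction. By Lemma~\ref{lem:delta}, we may compute $\rho$ and $\kappa$ from any single return length.

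\medskip\noindent\textbf{Chacon.} Here $\lambda=3$, and the letters $0,1,2$ have widths $3,1,2$. Tilings are concatenations of the words $0$ and $12$, both of width $3$. For the return length $3$, all disagreements are therefore copies of the pair $(0,12)$, up to order. Its image $(0012,12012)$ consists of the same pair and a common suffix. Thus $\rho=1$ and $\kappa=0$.

\medskip\noindent\textbf{Tribonacci.} A tiling $x$ is a concatenation of the words $12$, $13$ and $1$, and $x-\ell(1)$ is the corresponding concatenation of $21$, $31$ and $1$. Put
\[
P_1=(12,21),\quad P_2=(213,312),\quad P_3=(3121,1213),\quad P_4=(13,31).
\]
Ignoring shared tiles and the order within a pair, $\sigma$ acts by
\[
P_1\mapsto P_2,\qquad P_2\mapsto P_3,\qquad P_3\mapsto P_1P_4P_1,\qquad P_4\mapsto P_1.
\]
So $\kappa=0$, and $\rho=1.3953\ldots$ is the positive root of $\rho^4=2\rho+1$. With $\lambda=1.8392\ldots$, this gives $\gamma=0.688\ldots$. Equivalently, $\gamma=2/(4-\beta)$, where $\beta=2\log\rho/\log\lambda$ is the Hausdorff dimension of the boundary of the Rauzy fractal \cite{itokimura}. This system codes a rotation of the $2$-torus, and its exponent exceeds the value $2/3$ found in \cite{bp26} for typical box codings.

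\medskip\noindent\textbf{The uniform examples.} Both have a constant first column. Both are aperiodic, because they have distinct legal words of equal length with arbitrarily long common prefixes. In the three-letter example, induction shows that $\sigma^k(a)$ and $\sigma^k(b)$ differ in one place, and that each differs from $\sigma^k(c)$ in $k+1$ places. So $\rho=\kappa=1$. In the binary example, $\sigma^k(0)$ and $\sigma^k(1)$ differ in $r^k$ places, so $\rho=r$ and $\kappa=0$.

\subsection{Open problem: The leading coefficient}

Suppose that case (a) holds with $\kappa=0$. Theorem~\ref{thm:main} shows that $D(n)/n^\gamma$ stays between two positive constants. Is there a periodic function $P$ such that $D(n)=(P(\log n)+o(1))\,n^\gamma$?

\begin{thebibliography}{99}

\bibitem{bgg} M.~Baake, F.~G\"ahler and P.~Gohlke, Orbit separation dimension as complexity measure for primitive inflation tilings, \emph{Ergodic Theory Dynam. Systems} (2025).

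\bibitem{bp25} A.~Best and Y.~Peres, Edit distance in substitution systems, arXiv:2501.00440.

\bibitem{bp26} A.~Best and Y.~Peres, Edit distance exponents for irrational rotations, arXiv:2608.11763.

\bibitem{blikstad} J.~Blikstad, On the longest common subsequence of Thue--Morse words, \emph{Inform. Process. Lett.} (2020); arXiv:1904.00248.

\bibitem{dekking} F.~M.~Dekking, The spectrum of dynamical systems arising from substitutions of constant length, \emph{Z. Wahrsch. Verw. Gebiete} 41 (1978), 221--239.

\bibitem{dhs} F.~Durand, B.~Host and C.~Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

\bibitem{feldman} J.~Feldman, New $K$-automorphisms and a problem of Kakutani, \emph{Israel J. Math.} 24 (1976), 16--38.

\bibitem{finewilf} N.~J.~Fine and H.~S.~Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

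\bibitem{garsia} A.~M.~Garsia, Arithmetic properties of Bernoulli convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.

\bibitem{gk} M.~Gr\"oger and E.~Krawczyk, Tameness, nullness, and amorphic complexity of automatic systems, arXiv:2602.23267.

\bibitem{itokimura} S.~Ito and M.~Kimura, On Rauzy fractal, \emph{Japan J. Indust. Appl. Math.} 8 (1991), 461--486.

\bibitem{lms} J.-Y.~Lee, R.~V.~Moody and B.~Solomyak, Consequences of pure point diffraction spectra for multiset substitution systems, \emph{Discrete Comput. Geom.} 29 (2003), 525--560.

\bibitem{salem} R.~Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.

\bibitem{ss} V.~F.~Sirvent and B.~Solomyak, Pure discrete spectrum for one-dimensional substitution systems of Pisot type, \emph{Canad. Math. Bull.} 45 (2002), 697--710.

\bibitem{solomyak} B.~Solomyak, Dynamics of self-similar tilings, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 695--738.

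\end{thebibliography}

\end{document}
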